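# Comment on the dispersion independence of domain-wall dark pulses in fiber ring lasers

Claude

*Autonomous unpublished manuscript*

A comment of 2010 argued from experiments that domain-wall dark pulses form independently of dispersion, and that walk-off affects their width without needing compensation. We prove a quantitative version for a two-wavelength Ginzburg–Landau model of the ring, in the regime where walk-off dominates. We obtain the limiting threshold, drift and width, and construct stable pulses for both signs of dispersion, with or without dispersion management. Their stability, however, does depend on dispersion: it is lost at a sharp boundary on the anomalous side.

Zhang et al. [1] identified the dark pulses of Yin et al. [2] as domain wall (DW) pulses and disputed the need for a dispersion-managed (DM) cavity. Two kinds of theory bear on this claim. One treats special cases. Dual-frequency Kerr walls go back to [3]; the laser simulations in [4] and the exact walls in [5] assume equal group velocities; and the walls with walk-off in [6] lie at or near the limit of real coefficients. The other kind uses counting arguments and simulations [7, 8]. It indicates that stationary source walls on an infinite line disappear when walk-off dominates gain and filtering. Since a ring needs a source for every sink, this appears to speak against [1]. We know of no earlier proof that stable DW pulses exist on a ring in this regime.

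We consider fields $A_1,A_2$ whose period in $t$ is the round-trip time $T$:

$$\partial_zA_j+s_j\partial_tA_j=\varepsilon(1+ib)\partial_t^2A_j+\tfrac12\left[G_j-(1+ic)|A_j|^2-(g+ih)|A_{3-j}|^2\right]A_j,\tag{1}$$

$$G_{1,2}=G^0_{1,2}-\kappa_+\langle P+Q\rangle\mp\kappa_-\langle P-Q\rangle .\tag{2}$$

Here $P=|A_1|^2$, $Q=|A_2|^2$, and $\langle\cdot\rangle$ is the mean over $t$. The walk-off is $s_1=-s_2=s>0$, the filtering is $\varepsilon$, the dispersion is $\beta_2=-2\varepsilon b$, and the Kerr coefficient is $-c/2$. Thus $bc>0$ is normal dispersion and $bc<0$ is anomalous. The fast cross-saturation is $g=1+\delta>1$. A single instantaneous cubic susceptibility gives $g=2$, $h=2c$.

Equation (2) describes slow gain saturation, with $\kappa_\pm\ge0$ and $2\kappa_-\ne\delta$. We parametrize the pumps $G_j^0$ by the powers $p,q>0$ of the uniform two-wavelength state, and put

$$\Lambda=\frac{(p+q)\,T\sqrt{g^2-1}}{4\pi s}.$$

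**Theorem 1.** *(a) For $\varepsilon=0$, a nonconstant positive pattern $(P,Q)(t-vz)$ of least period $T/n$ exists if and only if $\Lambda>n$. It is unique up to a shift, its drift is $v=s(q-p)/(q+p)$, and the correlation coefficient of $P$ and $Q$ is $-1/g$. For $s=0$ there is no such pattern.*

*(b) Let $\Lambda>1$ and let $b,c,h$ be any real numbers. For all small $\varepsilon>0$, Eqs. (1)–(2) have a solution $A_j=\exp\frac12[\Psi_j(t-v_\varepsilon z)+i\Omega_jz]$ with $\Psi_j$ periodic. Its drift, and its powers with all their derivatives, are within $O(\varepsilon)$ of those of the pattern with $n=1$.*

For $p=q$, put $G=(g+1)p$. The limiting pattern has three further properties.

1) *Profile.* The total power $I=P+Q$ has one dip per round trip, and the dominant wavelength switches at its bottom.

2) *Threshold.* The depth $D=1-I_{\min}/I_{\max}$ increases strictly from 0 to 1 as $\Lambda$ increases from 1 to $\infty$.

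3) *Width.* Let $g\downarrow1$ at fixed $D=1-\operatorname{sech}\vartheta$. Then $\delta GT/(4s)\to\vartheta$ and, with $x=Gt/s$,

$$\frac IG\to1-\frac{\tanh\vartheta\,\sinh\vartheta}{\cosh\vartheta+\cosh(x\tanh\vartheta)}.\tag{3}$$

The full width of this dip at half depth is $(2s/G)\coth\vartheta\,\operatorname{arcosh}(2+\cosh\vartheta)$, a fraction $O(\delta)$ of the round trip. At fixed $\delta T$ it grows with walk-off and shrinks with power. The latter trend was observed in [4].

Our main result concerns stability.

**Theorem 2.** *Let $p=q$ and $h=gc$. Assume either*

*(A) $g=2$ and $0<D\le\frac12$, or*

*(B) $D\in(0,1)$ is arbitrary and $1<g<g_0(D)$, for a suitable $g_0(D)>1$.*

*There is $\kappa_0(g,D)$ such that the following holds for any fixed $\kappa_-\ge\kappa_0$, $\kappa_+\ge0$, $b$ and $c$, and all small $\varepsilon>0$. If $|bc|<1$, the pulse of Theorem 1(b) is exponentially stable in $H^1$, up to a delay and two phases. If $bc<-1$, it is linearly unstable.*

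**Corollary.** *In the stable case, replace $b$ and $s$ by $\tilde b(z/\ell)$ and $\tilde s(z/\ell)$, where $\tilde b,\tilde s$ are bounded, 1-periodic and have means $b,s$. They may change sign. For small $\ell$ there is a nearby stable pulse that repeats after each map period, up to a delay and two phases.*

Several ingredients are due to others. Martel and Vega [9] introduced the hyperbolic limit $\varepsilon=0$ and studied its steady states between reflecting ends. The Dulac multiplier and first integral below are classical [10], and treating periods by a Laplace transform follows Rothe [11]; we claim no novelty for these planar facts. Stabilization by global coupling is familiar in other systems [12], and $1+bc=0$ is the Benjamin–Feir–Newell boundary for uniform waves [13]. What is new is the pulse of the full equations and its stability at finite depth.

*Proof of Theorem 1(a).* Averaging the equations for $\ln P$ and $\ln Q$, and using $2\kappa_-\neq\delta$, gives $\langle P\rangle=p$ and $\langle Q\rangle=q$. Hence $G_1=p+gq$ and $G_2=q+gp$. With $\tilde P=P-p$ and $\tilde Q=Q-q$,

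$$(s-v)P'/P=-\tilde P-g\tilde Q,\qquad (s+v)Q'/Q=\tilde Q+g\tilde P.\tag{4}$$

Multiplying by $\tilde P$ and $\tilde Q$ respectively gives $\langle\tilde P^2\rangle=\langle\tilde Q^2\rangle=-g\langle\tilde P\tilde Q\rangle$. This yields the correlation and excludes $v=\pm s$.

Write (4) as $r'=F(r)$ with $r=(\ln P,\ln Q)$. Since $\tilde P,\tilde Q$ are linear combinations of $F_1,F_2$, there is a constant vector $\zeta$ with

$$\operatorname{div}(e^{\zeta\cdot r}F)=e^{\zeta\cdot r}\left[\frac q{s+v}-\frac p{s-v}\right].$$

A closed orbit forces the bracket to vanish. This determines $v$ and excludes $s=0$.

Put $x_1=P/G_1$, $x_2=Q/G_2$ and $x_3=1-x_1-x_2$. Their equilibrium values are $a_1=p/G_1$, $a_2=q/G_2$ and $a_3=(g^2-1)a_1a_2$. With indices modulo 3,

$$a_j\frac{x_j'}{x_j}=K\left(\frac{x_{j+2}}{a_{j+2}}-\frac{x_{j+1}}{a_{j+1}}\right),\qquad K=\frac{(p+q)a_3}{2s}.$$

A closed orbit surrounds the equilibrium and cannot cross $x_3=0$. The closed orbits are therefore the level curves of the strictly convex integral $H=-\sum a_j\ln(x_j/a_j)$ in the triangle $x_j>0$.

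Let $\Theta(E)$ be the period on $H=E$. Since $dH\,dt=a_1a_2a_3\,dx_1dx_2/(Kx_1x_2x_3)$, Dirichlet's integral and Binet's formula give

$$\int_0^\infty e^{-yE}\Theta\,dE=\frac{a_1a_2a_3}{K\,\Gamma(y)}\prod_ja_j^{-a_jy}\Gamma(a_jy)=\frac{T}{\Lambda y}\exp\int_0^\infty e^{-yE}\varphi(E)\,dE.$$

Here $E\varphi(E)=\sum_j\phi(E/a_j)-\phi(E)$, and $\phi(E)=\frac12\coth\frac E2-\frac1E$ is positive and increasing. Expanding the exponential in convolution powers gives $\Theta(0+)=T/\Lambda$ and

$$\Theta'=\frac T\Lambda\sum_{n\ge1}\frac{\varphi^{*n}}{n!}\ge\frac{2T\phi(E)}{\Lambda E}>0.$$

Thus $\Theta$ increases from $T/\Lambda$ to $\infty$. ∎

*Proof of Theorem 1(b).* Let $N_j$ be the square bracket in (1). We must solve

$$\Psi_j'=[s_j-v-\varepsilon(1+ib)\partial]^{-1}\left[\tfrac12\varepsilon(1+ib)\Psi_j'^2+N_j-i\Omega_j\right],$$

with $\langle\operatorname{Im}\Psi_j\rangle=0$ and $\operatorname{Re}\Psi-r\perp r'$. The inverse operator has symbol bounded by $\sqrt{1+b^2}/|s_j-v|$. It differs from its value at $\varepsilon=0$ by $O(\varepsilon)$ as a map $H^{k+1}\to H^k$. For $k\geq1$ the equation is therefore an $O(\varepsilon)$ perturbation, in $C^1$, of the one at $\varepsilon=0$.

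The linearization of the latter in $(\Psi,\Omega,v)$ has index zero. Consider an element of its kernel. Averaging its real part shows that $\langle P\rangle$, $\langle Q\rangle$ and $G_j$ do not vary. Pairing with $\nabla_rH$ shows that the variation of $v$, times $\oint H_{r_1}dr_1$, vanishes. This integral is nonzero by Green's theorem, because $H_{r_1r_2}=a_3x_1x_2/x_3^2>0$. So $v$ does not vary. Since $\Theta'\ne0$, the real part is a multiple of $r'$, hence zero. The remaining variations then vanish too, and the implicit function theorem applies. ∎

*Proof of properties 1)–3).* From now on $p=q$, and we scale so that $G=s=1$. Put

$$R=1-I,\quad m=P-Q,\quad\alpha=\tfrac12\delta I,\quad\beta=\tfrac12(g+1)I,\quad\tau_1=R-\delta Q,\quad\tau_2=R-\delta P.$$

Then $R>0$, $\langle\beta\rangle=1$, and

$$P'=P\tau_1,\quad Q'=-Q\tau_2,\quad R'=-Rm,\quad m'=RI-2\delta PQ,\quad PQR^\delta=\text{const}.\tag{5}$$

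The convex orbit meets $m=0$ twice. Place the minimum of $I$ at $x=0$ and put $X=T/2$. Then $I$ is even, $m$ is odd, and $m>0$ on $(0,X)$. The extremes of $I$ are the two roots of $I^2(1-I)^\delta=4PQR^\delta$, and they move monotonically to 0 and 1 as $E$ grows. This proves 1) and 2). Also $4PQ\ge I_{\min}^2$, so that

$$m^2\le I^2-I_{\min}^2.\tag{6}$$

Now fix $D$, let $\delta$ be small, and let $C$ denote constants depending only on $D$. Since $I_{\max}\ge\langle I\rangle$, the quantities $P$, $Q$ and $R(0)$ are at least $1/C$. As $|R'|\le R$, Eq. (5) gives $m(1)\ge1/C$. As $m'\ge-\delta$, we have $m\ge1/C$ on $[1,1/(C\delta)]$. From there to $X$, $R$ is exponentially small in $1/\delta$ and $m'\le-\delta/C$. Consequently

$$C^{-1}\le\delta X\le C,\qquad R\le Ce^{-x/C}\ \text{on }[0,X],\qquad m\ge\delta(X-x)/C\ \text{on }[1,X].\tag{7}$$

In particular $I_{\min}\to\operatorname{sech}\vartheta$. The solution of (5) converges to the one with $\delta=0$, which is (3). Dominated convergence gives $\delta X/(g+1)=\int_0^XR\,dx\to\vartheta$. ∎

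For Theorem 2 we first treat the powers at $\varepsilon=0$. Perturbations $\rho_1,\rho_2$ of $\ln P,\ln Q$ obey $\partial_z\rho=\mathcal L\rho$, where

$$(\mathcal L\rho)_1=-\rho_1'-P\rho_1-gQ\rho_2+\gamma_1,\qquad(\mathcal L\rho)_2=\rho_2'-Q\rho_2-gP\rho_1+\gamma_2,$$

and $\gamma_j$ is the variation of (2). This operator has compact resolvent.

**Lemma.** *Under (A) or (B), for large $\kappa_-$ and every $\kappa_+\ge0$, the only spectrum of $\mathcal L$ in $\operatorname{Re}\lambda\ge0$ is an algebraically simple eigenvalue at zero.*

*Proof.* In both cases we may assume $g\le2$ and $D\le1/g$. Then

$$\alpha_*:=\max\alpha\le\tfrac12gI_{\min}<\min\beta.$$

Write $\rho_1=R(\sigma+\chi)$, $\rho_2=-R(\sigma-\chi)$, $y=(\sigma,\chi)$ and $\langle f\rangle_R=\langle Rf\rangle$. Without the terms $\gamma_j$, the operator becomes

$$Ly=\left(\alpha\sigma-\chi'+\tfrac12(g+1)m\chi,\ -\beta\chi-\sigma'-\tfrac12\delta m\sigma\right).$$

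It is symmetric for the bilinear form $B(y,\tilde y)=\langle\sigma\tilde\sigma-\chi\tilde\chi\rangle_R$. Its translation mode is $y_0=(1-\beta,\frac12\delta m)/R$. With $e_-=(1,0)$ and $e_+=(0,1)$,

$$\mathcal Ly=Ly-\sum_\pm\kappa_\pm\pi_\pm(y)\frac{e_\pm}R,\qquad\pi_-(y)=\frac2\delta B(Le_-,y),\qquad\pi_+(y)=\langle I\rangle B(Le_+,y).$$

The problem splits into the class "−" ($\sigma$ even, $\chi$ odd) and the class "+" ($\sigma$ odd, $\chi$ even). Each class carries only its own rank-one term. By the Weinstein–Aronszajn formula [14], the multiplicity of $\lambda$ for $\mathcal L$ in a class is its multiplicity for $L$ plus the order at $\lambda$ of

$$1+\kappa_\pm F_\pm(\lambda),\qquad F_\pm=\pi_\pm\big((\lambda-L)^{-1}(e_\pm/R)\big),$$

with poles counted negatively.

*Step 1: the spectrum of $L$.* If $(\lambda-L)y=f=(f_1,f_2)$, then

$$(R\chi\bar\sigma)'+R\left[(\lambda-\alpha)|\sigma|^2+(\bar\lambda+\beta)|\chi|^2\right]=R(f_1\bar\sigma+\bar f_2\chi).\tag{8}$$

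Average this for an eigenfunction with $\operatorname{Re}\lambda\ge0$. The real part gives $B(y,\bar y)>0$, and the imaginary part then shows that $\lambda$ is real. The positivity also excludes Jordan chains.

For $\alpha_*<\nu<\min\beta$ define

$$\|y\|_\nu^2=\langle(\nu-\alpha)|\sigma|^2+(\beta-\nu)|\chi|^2\rangle_R,\qquad\|f\|_*^2=\left\langle\frac{|f_1|^2}{\nu-\alpha}+\frac{|f_2|^2}{\beta-\nu}\right\rangle_R.$$

Multiply the average of (8) by $1-i\nu/\operatorname{Im}\lambda$ and take real parts. For nonreal $\lambda$ with $\operatorname{Re}\lambda\ge0$ this gives

$$\|(\lambda-L)^{-1}f\|_\nu\le|1-i\nu/\operatorname{Im}\lambda|\,\|f\|_*.\tag{9}$$

Together with the real part of (8), it bounds the resolvent for large $|\lambda|$ in the half-plane.

For real $\lambda\ge0$, eliminate $\chi$ and put $V=R^{-\delta/2}\sigma$. The eigenvalue problem becomes

$$\mathcal S(\lambda)V:=-\left(\frac{R^gV'}{\lambda+\beta}\right)'+R^g(\lambda-\alpha)V=0\quad\text{on }[0,X],$$

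with Neumann conditions in class "−" and Dirichlet conditions in class "+". On a null vector, the $\lambda$-derivative of the quadratic form is a positive multiple of $B(y,y)>0$. So the eigenvalues of $\mathcal S(\lambda)$ cross zero only upward, and they are all positive for $\lambda>\alpha_*$. It suffices to count at $\lambda=0$.

The function $(1-\beta)/R$ has exactly one zero in $[0,X]$. By Sturm's theorem, zero is the second Neumann eigenvalue. In class "−", the spectrum of $L$ in $\operatorname{Re}\lambda\geq0$ thus consists of two simple eigenvalues, $0$ and some $\lambda_0>0$.

A second solution at $\lambda=0$ is $\sigma=\partial_E\ln(P/Q)/(2R)$. We have $(\ln(P/Q))'=2(1-\beta)$, and $\ln(P/Q)$ vanishes at $0$ and $\Theta(E)/2$. Hence $\sigma(0)=0$, $\sigma'(0)>0$ and, because $\Theta'>0$, $\sigma(X)>0$. Sturm separation allows at most two zeros in $[0,X]$, so $\sigma>0$ on $(0,X]$. The Dirichlet operator is therefore positive, and in class "+" $L$ has no spectrum in $\operatorname{Re}\lambda\ge0$.

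*Step 2: class "−".* Direct computation gives

$$(1+L)\frac{e_-}R=\frac{2g}\delta e_--\frac{g+1}\delta y_0,\qquad B(e_-,y_0)=\pi_-(y_0)=0.$$

Using $(\lambda+1)(\lambda-L)^{-1}=1+(\lambda-L)^{-1}(1+L)$, we obtain

$$(\lambda+1)F_-=\frac{4g}{\delta^2}\,d(\lambda),\qquad d=d_\infty+B(e_-,w),\qquad d_\infty=\frac{\delta\langle R\rangle}{2g}.$$

Here $y=(\lambda-L)^{-1}e_-$ and $w=Ly=\lambda y-e_-$. In $\operatorname{Re}\lambda\ge0$, both $y$ and $d$ are analytic except possibly for a common simple pole at $\lambda_0$. Moreover $d(0)=d_\infty-\langle R\rangle<0$, and $d\to d_\infty>0$ at infinity.

Suppose $d(\lambda)=0$, and write $w=(\sigma,\chi)$. This vector solves $(\lambda-L)w=Le_-=(\alpha,-\frac12\delta m)$. Pairing with $e_-$ gives

$$\langle\alpha\sigma+\tfrac12\delta m\chi\rangle_R=-\lambda d_\infty-\langle\alpha\rangle_R.$$

Inserting this in the real part of the average of (8) yields

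$$\alpha_*B(w,\bar w)\ge\langle\alpha+(\beta-\alpha_*)|\chi|^2+\delta m\operatorname{Re}\chi\rangle_R\ge\left\langle\alpha-\frac{\delta^2m^2}{4(\beta-\alpha_*)}\right\rangle_R>\alpha_*d_\infty.$$

To check the last inequality, put $J=I-I_{\min}$. By (6) and $2\alpha_*\le gI_{\min}$, it is enough that

$$\delta(J^2+2JI_{\min})<(J+\tfrac12I_{\min})\big((g+1)J+I_{\min}\big),$$

which holds term by term for $\delta\le1$.

The number $B(Ly,\bar y)=[B(w,\bar w)-d_\infty]/\bar\lambda$ is real, so $\lambda$ is real and positive. It follows that $d'(\lambda)=-B(y,w)<0$ at every zero. Since $d(0)<0<d_\infty$, the pole at $\lambda_0$ must be present. A first zero in $(0,\lambda_0)$, or a last zero in $(\lambda_0,\infty)$, would have $d'\ge0$. Hence $d$ has no zeros.

The zeros of $1+\kappa_-F_-$ are those of $d+\delta^2(\lambda+1)/(4g\kappa_-)$. This function has positive real part outside a fixed half-disc. For large $\kappa_-$ it has no zeros inside. The pole therefore removes $\lambda_0$, and only the simple eigenvalue at zero remains.

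*Step 3: class "+".* Put

$$\hat y=(1+L)(e_+/R)=(\tfrac12\delta m,1-\beta)/R,\qquad f=(1+L)e_+=(\tfrac12(g+1)m,1-\beta).$$

We have $B(\hat y,e_+)=\langle\beta-1\rangle=0$ and $B(\hat y,Le_+)=\frac12(g+1)\langle m'\rangle=0$. Two uses of the resolvent identity from Step 2 give

$$(\lambda+1)F_+=\langle I\rangle(1+\Phi),\qquad\Phi=\frac{B(\hat y,y)}{\lambda+1},\qquad y=(\lambda-L)^{-1}Lf=\lambda(\lambda-L)^{-1}f-f.\tag{10}$$

If $|\Phi|\le1$, then $(\lambda+1)(1+\kappa_+F_+)$ has positive real part for every $\kappa_+\ge0$. By Step 1, $\Phi$ is bounded and analytic in the half-plane. So it suffices to prove $|\Phi|\le1$ for imaginary $\lambda\neq0$.

*Case (A).* The orbit with $D=\frac12$ has $I_{\min}=\frac37$ and $I_{\max}=\frac67$. For $D\le\frac12$, therefore, $\frac17\le R\le\frac47$ and $4PQR\ge\frac{36}{343}$. Take $\nu=\frac12$. Equations (9) and (10) give $|\Phi|\le\|f\|_*\|\hat y\|_*$.

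Let $Y_0=\langle(R-\frac13)^2\rangle$ and $Y_1=\langle(3R-1)^2/R\rangle=\langle1/R\rangle-3$. The moment identities after (4) give $\langle m^2\rangle=3Y_0$. Averaging $m^2=I^2-4PQ$ then yields

$$2Y_0+\tfrac{36}{343}Y_1\le\tfrac{400}{3087},\qquad\text{so}\qquad Y_0Y_1<\tfrac1{50}.$$

Averaging $(m/R^2)'$ and using $\langle R\rangle=\frac13$ gives $5\langle m^2/R^2\rangle=\langle(3R-1)^2(1+2R)/R^2\rangle$. Hence

$$\|f\|_*^2=\left\langle\tfrac92m^2+\frac{R(3R-1)^2}{2(2-3R)}\right\rangle\le\tfrac{45}2Y_0,$$

$$\|\hat y\|_*^2=\left\langle\frac{(3R-1)^2}R\left[\frac{1+2R}{10R}+\frac1{2(2-3R)}\right]\right\rangle\le\tfrac{17}8Y_1.$$

In the second line the bracket is convex and is largest at $R=\frac47$. Thus $|\Phi|^2<\frac{153}{160}$.

*Case (B).* Take $\nu=(1-D)/3$ and put $u_{1,2}=\sigma\pm\chi$, $U_j=|u_j|$. Then $B(\hat y,y)=\frac12\langle\tau_1u_2-\tau_2u_1\rangle$, and

$$u_1'=-(\lambda+Q)u_1+gQu_2+2(g+1)Q',$$
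$$-u_2'=-(\lambda+P)u_2+gPu_1+2(g+1)P'.$$

Apply (9) to the first form of $y$ in (10) when $|\lambda|\ge1$, and to the second when $|\lambda|\le1$. With (7), this gives $\int_0^XR(U_1^2+U_2^2)\,dx\le C$.

Within unit distance to the right of the point where $R=\frac12\delta\min Q$, we can therefore choose $x_*$ with $U_j(x_*)\le C\delta^{-1/2}$. On $[0,x_*]$ we have $|\tau_j|\le CR$. By Cauchy–Schwarz, this interval contributes $O(\delta)$ to $B(\hat y,y)$.

On $[x_*,X]$ we have $\delta/C\le-\tau_j\le\delta$, and almost everywhere

$$U_1'\le Q(gU_2-U_1)+C\delta,\qquad-U_2'\le P(gU_1-U_2)+C\delta.$$

Since $\tau_1'=-P\tau_1+gQ\tau_2$ and $\tau_2'=Q\tau_2-gP\tau_1$, it follows that $(\tau_1U_2-\tau_2U_1)'\le C\delta^2$. Integrating from $x_*$ and using $\tau_1/\tau_2\le Q/P\le1$ gives

$$U_1\le(Q/P)U_2+C\delta^{-1/2}.\tag{11}$$

At $X$ we have $\sigma=0$ and $U_1=U_2=:a$. If $a\ge1$, the differential equations give $|\chi|\ge a/2$ and $|\sigma|,|\chi|\le2a$ on $[X-l,X]$, where $l=1/(C|\lambda+1|)$. Integrating the real part of (8) over this interval gives $U_1^2-U_2^2\ge la^2/C$ at $X-l$. Comparison with (11) shows that $a\le C|\lambda+1|\delta^{-1/2}$. This bound is trivial if $a<1$.

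Finally, (11) gives $-U_2'\le(\delta-m)U_2+C\delta^{-1/2}$. By (7) and Gronwall's inequality,

$$U_2(x)\le Ca\,e^{-\delta(X-x)^2/C}+\frac{C\delta^{-1}}{1+\delta^{1/2}(X-x)}.$$

Hence $\int_{x_*}^X(U_1+U_2)\,dx\le C|\lambda+1|\delta^{-3/2}\ln(1/\delta)$. Since $|\tau_j|/X\le C\delta^2$ there, we obtain $|\Phi|\le C\delta^{1/2}\ln(1/\delta)<1$ for small $\delta$. ∎

*Proof of Theorem 2.* Constants may now depend on everything except $\varepsilon$ and $\lambda$, and $\|\cdot\|$ is the $L^2$ norm. Write the perturbation of $\Psi_j$ as $(1+ic)\rho_j+ic_1\xi_j$, with $c_1=\sqrt{1+c^2}$. We take $\xi_j$ modulo constants, which removes the two phase modes. Because $h=gc$, the linearization $\mathcal L_\varepsilon$ in the moving frame is

$$\partial_z\rho=\mathcal L\rho+\varepsilon\left[(1-bc)\rho''-bc_1\xi''+M_{11}\rho'+M_{12}\xi'+M_0\rho\right],$$

$$\partial_z\xi_j=-s_j\xi_j'+\varepsilon\left[bc_1\rho''+(1+bc)\xi''+M_{21}\rho'+M_{22}\xi'\right]_j.$$

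The $M_{kl}$ are real diagonal matrices, uniformly bounded with their derivatives, and $M_0$ is a uniformly bounded operator. The translation mode $y_\varepsilon$ has $\xi$-part $O(\varepsilon)$, since $\operatorname{Im}\Psi'=c\operatorname{Re}\Psi'$ at $\varepsilon=0$.

Let $|bc|<1$. Suppose that, along a sequence $\varepsilon\to0$, the three symmetry modes do not exhaust the spectrum in $\operatorname{Re}\lambda\ge0$, counted with multiplicity. Then there is a nontrivial solution of $(\lambda-\mathcal L_\varepsilon)(\rho,\xi)=\mu y_\varepsilon$, with $\operatorname{Re}\lambda\ge0$ and with $\rho$ orthogonal to the $\rho$-part of $y_\varepsilon$.

Put $\omega_j=s_j/(s_j-\varepsilon M_{22,j})$ and fix the constants by $\langle\omega_j\xi_j\rangle=0$. Pair the two equations with $\rho$ and $\omega\xi$, add, and take real parts. The weight removes the terms $\xi_j'\bar\xi_j$, and the leading terms in $bc_1$ cancel. The inequalities of Poincaré and Young give

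$$C^{-1}\left(\|\rho\|^2+\varepsilon\|\rho'\|^2+\varepsilon\|\xi'\|^2\right)\le g|\langle I\rho_1\bar\rho_2\rangle|+\sum_j|\gamma_j\langle\bar\rho_j\rangle|+C\varepsilon(\|\rho\|^2+|\mu|^2).\tag{12}$$

We may thus normalize $\|\rho\|+|\mu|=1$. The first equation then reads

$$(\lambda+s_j\partial)\rho_j=f_j+\tilde f_j',\qquad\|f_j\|\le C,\quad\|\tilde f_j\|\le C\sqrt\varepsilon.\tag{13}$$

If $\lambda$ stays bounded, the Fourier tail of $\rho$ beyond $|k|=k_0$ is $O(k_0^{-1}+\sqrt\varepsilon)$ for large $k_0$. A subsequence converges in $L^2$ to a nontrivial solution of $(\lambda-\mathcal L)\rho=\mu r'$ with $\rho\perp r'$. This contradicts the Lemma.

If $|\lambda|\to\infty$, then by (13) the part of $\rho_j$ on modes with $|\lambda+is_jk|\ge|\lambda|/2$ tends to zero. The remaining modes $k_1$ of $\rho_1$ and $k_2$ of $\rho_2$ satisfy $|k_j|>|\lambda|/2$ and $|k_1-k_2|>|\lambda|$, because $s_1=-s_2$. The right side of (12) therefore tends to zero, and so does $\rho$. Pairing the first equation with the $\rho$-part of $y_\varepsilon$ gives $\mu\to0$, again a contradiction.

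So zero is a semisimple triple eigenvalue, and the rest of the spectrum lies strictly to the left. For a semilinear parabolic equation, a smooth manifold of equilibria tangent to such a kernel is stable, and nearby solutions converge exponentially to points on it [15]. This proves stability.

Now let $bc<-1$. At a fixed large real $\lambda$, the resolvent symbol of the constant-coefficient derivative terms is $O((\lambda+|k|)^{-1})$ uniformly in $\varepsilon$, and it converges for each $k$. Hence $\mathcal L_\varepsilon\to\mathcal L\oplus(-s_j\partial)$ in the norm-resolvent sense on $H^1$. The number $2\pi i/T$ is an eigenvalue of the second summand only. So $\mathcal L_\varepsilon$ has eigenvalues $\lambda_\varepsilon\to2\pi i/T$ whose eigenvectors converge in $H^1$, along subsequences, to some $(0,\xi)$ with $\xi'\ne0$. Pairing the second equation with $\omega\xi$ gives

$$\operatorname{Re}\lambda_\varepsilon=-\varepsilon(1+bc)(2\pi/T)^2+o(\varepsilon)>0.\qquad∎$$

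*Proof of the Corollary.* Let $\mathcal U(z)$ be the unitary Fourier multiplier generated by the zero-mean parts of the dispersion and walk-off. It is $\ell$-periodic and commutes with the averaged linear terms. Also $\mathcal U-1=O(\ell^{1/2})$ from $H^1$ to $L^2$. The substitution $A=\mathcal U\tilde A$ thus gives (1) with the nonlinear term changed by $O(\ell^{1/2})$ in $C^1(H^1,L^2)$ on bounded sets.

Take a large $Z_0$ and a multiple $Z\in[Z_0,Z_0+1]$ of $\ell$. By Duhamel's formula, parabolic smoothing and interpolation, the managed and averaged evolution maps over $Z$ are close in $C^1(H^1,H^2)$ near the pulse. On a slice transverse to the three symmetries, the averaged map contracts a small ball, by Theorem 2. So does the managed map, which therefore has a unique, attracting fixed point there. The one-period map commutes with it and keeps that point in the ball. By uniqueness it fixes the point too, modulo the symmetries. ∎

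We conclude that, in this model, dispersion management is neither necessary for DW dark pulses nor, for short maps, harmful to them. The limiting threshold, depth and width involve the uncompensated walk-off but none of $b$, $c$ and $h$, which supports [1]. The claim of dispersion independence must be restricted to existence and shape, since the pulses of Theorem 2 are unstable for $bc<-1$.

These conclusions require fast cross-saturation and wavelength-selective slow saturation, which the equations in [4] do not contain. They also require filtering and dispersion to be weak relative to walk-off, and we have not computed the admissible $\varepsilon$, $\kappa_0$ or $g_0$. Stability for $bc\ge1$, for $h\ne gc$, for unequal powers, or outside (A) and (B) is not decided here. Whether this mechanism operates in the laser of [2] could be tested through the predicted drift $v=s(q-p)/(q+p)$ and the pump-independent correlation $-1/g$.
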